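\documentclass[11pt,leqno,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumerate}

\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\DeclareMathOperator{\Prb}{\mathbf{P}}
\DeclareMathOperator{\Mean}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\En}{\mathsf{I}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
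\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{crll}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Sharp moment conditions for the mean field limit of Nash equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Limits of open-loop Nash equilibria of symmetric $N$-player games are known to be weak solutions of a mean field game if the costs grow faster in the control than in the state. What happens if all costs grow with the same power $p\geq 2$, as in linear-quadratic games? For $p=2$, a theorem of Fischer identifies the limits whose flow of measures is deterministic, assuming some symmetry and bounded moments of order $2+\delta$ for initial states and controls. We show that it suffices to bound the $p$-Wasserstein size of the empirical flow in $L^{q}$ for some $q>p-1$, the initial empirical measures being tight. The occupation measures of approximate Nash equilibria are then pre-compact, and all limit points, random or not, are weak solutions. We assume no symmetry of the equilibria, no convexity, and no uniform bound on controls or costs. For local equilibria, convergence of the flow in $L^{p}$ to a deterministic limit is enough. An explicit game shows that both conditions are sharp.
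\end{abstract}

\medskip {\small \textbf{2020 AMS subject classifications:} 60B10, 60K35, 91A06, 91A16, 93E20}

\medskip {\small \textbf{Key words and phrases:} Nash equilibrium; mean field game; critical growth; weak convergence; relaxed control; uniform integrability}

\section{Introduction} \label{SectIntro}

The theory of mean field games, which goes back to \citet{lasrylions07} and \citet{huangetal06}, replaces a symmetric game with many players by a control problem coupled with a fixed point condition. To justify this replacement, one has to show that Nash equilibria of the $N$-player games accumulate only at solutions of the limit problem. For stochastic open-loop strategies and a finite time horizon, the two general results of this kind are those of \citet{fischer17} and \citet{lacker16}. \citet{djete23} treats interaction through the controls and controlled volatility, with compact action space and non-degenerate noise. Under convexity together with monotonicity, smallness or linear-quadratic structure, finer information is available, such as rates or selection principles; see \citet{laurieretangpi22}, \citet{jacksontangpi23}, \citet{bayraktarhorikawa26}, and \citet{cecchindianetti26}. Equilibria in feedback strategies, which we do not consider, are studied in \citet{cdll19}, \citet{lacker20}, and \citet{lackerleflem23}.

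In the games of this paper, the state of player $i$ follows
\begin{equation} \label{EqPrelimit}
	dX^{N}_{i}(t) = b\bigl(t,X^{N}_{i}(t),\mu^{N}(t),u_{i}(t)\bigr)dt + \sigma\bigl(t,X^{N}_{i}(t),\mu^{N}(t)\bigr)dW^{N}_{i}(t),
\end{equation}
where $\mu^{N}(t)\doteq \frac{1}{N}\sum_{j}\delta_{X^{N}_{j}(t)}$, and player $i$ wants to minimize
\begin{equation} \label{EqCosts}
	J^{N}_{i}(\bu)\doteq \Mean\left[\int_{0}^{T} f\bigl(t,X^{N}_{i}(t),\mu^{N}(t),u_{i}(t)\bigr)dt + F\bigl(X^{N}_{i}(T),\mu^{N}(T)\bigr)\right].
\end{equation}
The coefficients $b$, $\sigma$ are Lipschitz continuous in state and measure. The noise may be degenerate and may have a component common to all players. The costs are non-negative and locally Lipschitz continuous. They grow at most with a power $p\geq 2$ in state, measure and control, and $f$ is coercive of the same order $p$ in the control.

The equality of these exponents is the point. \citet{lacker16} shows that the limit points of approximate Nash equilibria are exactly the weak solutions of the mean field game, provided that the order $p'$ of coercivity is strictly larger than the order $p$ of growth in state and measure. The gap gives uniform integrability for free. The boundary case $p'=p$, which contains the usual linear-quadratic models, is expressly left aside in Section~2.1 of that paper. \citet{fischer17} does work in the boundary case, with $p=2$ and no common noise, but makes uniform integrability a hypothesis:
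\begin{equation} \label{CondT} \tag{T}
	\sup_{N}\frac{1}{N}\sum_{i=1}^{N}\Mean\left[|X^{N}_{i}(0)|^{2+\delta_{0}} + \int_{0}^{T}|u^{N}_{i}(t)|^{2+\delta_{0}}dt\right] < \infty \text{ for some }\delta_{0}>0.
\end{equation}
His Theorem~5.1 assumes \eqref{CondT}, exchangeable initial states, and a symmetry condition (S) on the costs. It concerns the empirical measures $Q^{N}$ of the triples $(X^{N}_{i},u^{N}_{i},W^{N}_{i})$, and states that a limit point whose flow of measures is deterministic is almost surely a solution of the mean field game. It applies even to \emph{local} approximate equilibria, where a deviating player may use only her own initial state and noise.

We determine how much integrability is really needed. Set
\[
	\|\mu^{N}\|\doteq \sup_{t\in[0,T]}\Bigl(\frac{1}{N}\sum_{j=1}^{N}|X^{N}_{j}(t)|^{p}\Bigr)^{1/p}.
\]
Our results are the following.
\begin{enumerate}
	\item \label{PointNash} Consider approximate Nash equilibria whose initial empirical measures are tight, and let $\|\mu^{N}\|$ be bounded in $L^{q}$ for some $q>p-1$. Then $(Q^{N})$ is tight in the $p$-Wasserstein topology, and every limit point is a weak solution of the mean field game. If there is no common noise and its flow is deterministic, then it is almost surely a solution in the usual sense; see Theorem~\ref{ThMain}. Conversely, every weak solution with finite costs is such a limit; see Proposition~\ref{PropConverse}.

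	\item \label{PointLocal} For local approximate equilibria, the conclusion of Fischer's theorem holds as soon as $\mu^{N}$ converges to a deterministic flow and $\|\mu^{N}\|^{p}$ is uniformly integrable. Exchangeability and conditions (S) and \eqref{CondT} can all be dropped; see Corollary~\ref{CorLocal}.

	\item \label{PointSharp} Both conditions are sharp, already for exact and symmetric equilibria. Point~\ref{PointNash} fails for $q=p-1$, even if $\mu^{N}$ converges in $L^{p-1}$ to a deterministic flow. Point~\ref{PointLocal} fails if $\|\mu^{N}\|$ is only bounded in $L^{p}$, and it has no analogue for random limit flows; see Proposition~\ref{PropSharp}.
\end{enumerate}
Thus, for $p=2$, Fischer's theorem is false with $\delta_{0}=0$. For Nash equilibria with full information, on the other hand, moments of order $2+\delta$ of all controls can be replaced by one moment of order $1+\delta$ of the flow, which allows the costs to tend to infinity.

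Two things can go wrong in the boundary case. A vanishing fraction of the players might carry a positive share of the $p$-th moment, and an event of vanishing probability might have a lasting effect on incentives. We exclude the first by an estimate that holds for each $N$, with constants independent of $N$ (Proposition~\ref{PropGrowth}). It says that an $\epsilon$-best response satisfies
\[
	|u_{i}(t)| \leq C\Bigl(1+|X^{N}_{i}(t)| + \Mean\bigl[\|\mu^{N}\|^{q} \bigm| \cF_{t}\bigr]^{1/q}\Bigr)
\]
up to an error of order $\epsilon^{1/p}$ in $L^{p}$. For the second, we use competitors that return to the equilibrium control once the system becomes large. Costs of order $p$ then cancel, and only their gradient, which is of order $p-1$, has to be integrated.

The canonical space and the comparison with controls in noise feedback form are taken from \citet{fischer17}. The notion of weak solution is that of \citet{cdl16}, localized so as to allow for infinite costs. From \citet{lacker16} we borrow the randomly selected player, the averaging of the Nash errors, the reduction to continuous competitors, and the use of conditionally independent copies in the converse. The backward induction behind Proposition~\ref{PropGrowth}, in which a constant is reset at each step, resembles the continuation method for forward-backward equations of \citet{delarue02}. Our theorem complements that of \citet{lacker16} and does not contain it, since for $p'>p$ the costs there need be neither non-negative nor locally Lipschitz.

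Section~\ref{SectNotation} fixes notation and assumptions. The growth estimate is proved in Section~\ref{SectPrelimit}. Section~\ref{SectLimit} deals with the limit control problem and the notions of solution. The convergence results are in Section~\ref{SectConvergence}, the counterexamples in Section~\ref{SectExamples}. Two technical proofs are deferred to the Appendix.

%-------

\section{Preliminaries and assumptions} \label{SectNotation}

Fix $p\geq 2$, $T>0$, dimensions $d,d_{1},d_{2}\in\mathbb{N}$, and a number $d_{0}\in\{0,\ldots,d_{1}\}$. Let $\cX\doteq \mathbf{C}([0,T],\R^{d})$ and $\cW\doteq \mathbf{C}([0,T],\R^{d_{1}})$, with supremum norm $\|\cdot\|$. A noise path is written $W=(W^{c},W^{\circ})$, where $W^{c}$ consists of the first $d_{0}$ components; these will be the common noise. Let $\lambda$ be Lebesgue measure on $[0,T]$ plus a unit mass at $T$.

For a complete separable metric space $\mathcal{S}$, let $\cP(\mathcal{S})$ be the space of Borel probability measures with the weak topology. Let $\cP_{p}(\mathcal{S})$ be the space of those with finite $p$-th moment, with the Wasserstein metric $\dd_{p}$. The space of flows $\cM_{p}\doteq \mathbf{C}([0,T],\cP_{p}(\R^{d}))$ carries the uniform metric $\dd_{\cM}$. We write
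\begin{align*}
	&|\nu|\doteq \dd_{p}(\nu,\delta_{0}),\quad \nu\in\cP_{p}(\R^{d}),& &\|\fm\|\doteq \sup_{t\in[0,T]}|\fm(t)|,\quad \fm\in\cM_{p}.&
\end{align*}

The action space is a closed set $\Gamma\subset\R^{d_{2}}$, in which we fix a point $\gamma_{0}$. A relaxed control is a measure $\rho$ on $\Gamma\times[0,T]$ whose time marginal is Lebesgue measure. Set $\En_{r}(\rho)\doteq\int|\gamma|^{r}\rho(d\gamma,dt)$. The relaxed controls with $\En_{p}(\rho)<\infty$ form a Polish space $\cR_{p}$, convergence meaning weak convergence together with convergence of $\En_{p}$. A $\Gamma$-valued function $u$ is identified with $\delta_{u(t)}(d\gamma)dt$.

Let $\cZ\doteq \cX\times\cR_{p}\times\cW$. Its metric is the sum of the norm distance on $\cX$ and of bounded complete metrics on the other two factors. Denote the coordinates by $(\hat{X},\hat{\rho},\hat{W})$. The canonical $\sigma$-algebra $\cG_{t}$ is generated by the continuous map $\cZ\to\cZ$ that stops both paths at time $t$ and replaces the control after $t$ by $\gamma_{0}$. Each $\Theta\in\cP_{p}(\cZ)$ induces a flow $\mu_{\Theta}(t)\doteq\Theta\circ\hat{X}(t)^{-1}$, and the map $\Theta\mapsto\mu_{\Theta}\in\cM_{p}$ is $1$-Lipschitz.

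The coefficients $b(t,x,\nu,\gamma)\in\R^{d}$, $\sigma(t,x,\nu)\in\R^{d\times d_{1}}$, $f(t,x,\nu,\gamma)\in[0,\infty)$ and $F(x,\nu)\in[0,\infty)$ are defined for $t\in[0,T]$, $x\in\R^{d}$, $\nu\in\cP_{p}(\R^{d})$, $\gamma\in\Gamma$. We assume throughout that, for positive constants $K$, $L$, $c_{0}$ and all values of the arguments:
\begin{enumerate}[({A}1)]
	\item Continuity: $b$, $\sigma$, $f$, $F$ are continuous.

	\item Lipschitz dynamics: $b(t,\cdot,\cdot,\gamma)$ and $\sigma(t,\cdot,\cdot)$ are $L$-Lipschitz for the metric $|x-\tilde{x}|+\dd_{p}(\nu,\tilde{\nu})$.

	\item Linear growth: $|b|\leq K(1+|x|+|\nu|+|\gamma|)$ and $|\sigma|\leq K(1+|x|+|\nu|)$.

	\item Locally Lipschitz costs: with $\Sigma\doteq 1+|x|+|\tilde{x}|+|\nu|+|\tilde{\nu}|$,
\begin{align*}
	|f(t,x,\nu,\gamma)-f(t,\tilde{x},\tilde{\nu},\gamma)| &\leq L\bigl(|x-\tilde{x}|+\dd_{p}(\nu,\tilde{\nu})\bigr)(\Sigma+|\gamma|)^{p-1},\\
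	|F(x,\nu)-F(\tilde{x},\tilde{\nu})| &\leq L\bigl(|x-\tilde{x}|+\dd_{p}(\nu,\tilde{\nu})\bigr)\Sigma^{p-1}.
\end{align*}

	\item Growth of costs: $f\leq K(1+|x|+|\nu|+|\gamma|)^{p}$ and $F\leq K(1+|x|+|\nu|)^{p}$.

	\item Coercivity: $f\geq c_{0}|\gamma|^{p}-K$.
\end{enumerate}
For $p=2$, these follow from the standing assumptions of \citet{fischer17}. Our (A4) is weaker than his, since it admits products of state and control. By (A1)\,--\,(A5), the pathwise costs
\[
	\Psi(\phi,\fm,\rho)\doteq \int f\bigl(t,\phi(t),\fm(t),\gamma\bigr)\rho(d\gamma,dt) + F\bigl(\phi(T),\fm(T)\bigr)
\]
and the drift integral $\int_{\Gamma\times[0,\cdot]}b(s,\phi(s),\fm(s),\gamma)\rho(d\gamma,ds)\in\cX$ are continuous functions on $\cX\times\cM_{p}\times\cR_{p}$.

Stochastic bases satisfy the usual hypotheses; canonical filtrations are augmented for this purpose. Given a filtration $(\cF_{t})$, write $\Mean_{t}\doteq\Mean[\,\cdot\,|\cF_{t}]$ and
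\[
	\|\zeta\|_{r,t}\doteq \Mean_{t}\bigl[|\zeta|^{r}\bigr]^{1/r}.
\]
For a finite family $y=(y_{j})$ of vectors or matrices, set $|y|_{p}\doteq(\sum_{j}|y_{j}|^{p})^{1/p}$, where $|\cdot|$ is the Euclidean norm. The following estimates, proved in Appendix~\ref{AppIto}, do not depend on the size of the family.

\begin{lemma} \label{LemmaIto}
Let $U=(U_{j})$ be a finite family of It{\^o} processes on $[t_{0},T]$ with $dU_{j}=\alpha_{j}dt+\beta_{j}dW_{j}$, where the $(\cF_{t})$-Wiener processes $W_{j}$ need not be independent. Suppose that
\begin{align*}
	&|\alpha|_{p}\leq \kappa\bigl(|U|_{p}+\ell\bigr)+g,& &|\beta|_{p}\leq\kappa\bigl(|U|_{p}+\ell\bigr),&
\end{align*}
where $\kappa$ is a constant, $g\geq0$ is progressively measurable, and $\ell\geq0$ is adapted, continuous and non-decreasing. Then for every $r\geq1$, with $C$ depending only on $\kappa$, $p$, $r$, $T$:
\begin{enumerate}[(a)]
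	\item $\bigl\|\sup_{[t_{0},T]}|U|_{p}\bigr\|_{r,t_{0}} \leq C\bigl(|U(t_{0})|_{p}+\bigl\|\ell(T)+\int_{t_{0}}^{T}g\,dt\bigr\|_{r,t_{0}}\bigr)$.

	\item If $t_{0}=0$ and $\ell$ is a positive constant, then there is a measurable process $\cE\geq1$, not depending on $r$, such that $\|\cE(s)\|_{r,s}\leq C$ for all $s$ and
\[
	|U(t)|_{p}\leq \cE(0)\bigl(|U(0)|_{p}+\ell\bigr)+\int_{0}^{t}\cE(s)g(s)ds,\quad t\in[0,T].
\]

	\item If $t_{0}=0$, $U(0)=0$, $\ell=0$, $r>1$, and $\pi$ is a random measure on $[0,T]$ with total mass in $L^{r}$, then
\[
	\Mean\int|U|_{p}\,d\pi \leq C\Mean\int_{0}^{T}g(s)\,\bigl\|\pi([s,T])\bigr\|_{r,s}\,ds.
\]
\end{enumerate}
\end{lemma}

When the bounds on $\alpha$, $\beta$ hold only up to a stopping time, we apply the lemma to the stopped processes.

%-------

\section{$N$-player games} \label{SectPrelimit}

The $N$-player game is played on a stochastic basis $(\Omega,\cF,(\cF_{t}),\Prb)$, which may depend on $N$. It carries an $(\cF_{t})$-Wiener process $(W^{c},W^{\circ}_{1},\ldots,W^{\circ}_{N})$ of dimension $d_{0}+N(d_{1}-d_{0})$, and we set $W^{N}_{i}\doteq(W^{c},W^{\circ}_{i})$. The initial states $\xi^{N}_{1},\ldots,\xi^{N}_{N}$ are arbitrary $\cF_{0}$-measurable random variables in $L^{p}$.

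A \emph{strategy} is a progressively measurable $\Gamma$-valued process $u$ with $\Mean\En_{p}(u)<\infty$. It is \emph{narrow} for player $i$ if it is adapted to the filtration generated by $\xi^{N}_{i}$ and $W^{N}_{i}$. For a strategy vector $\bu=(u_{1},\ldots,u_{N})$, the system \eqref{EqPrelimit} with $X^{N}_{i}(0)=\xi^{N}_{i}$ has a unique solution. It satisfies $\Mean\|X^{N}_{i}\|^{p}<\infty$, so the costs \eqref{EqCosts} are finite. Write $[\bu^{-i},v]$ for $\bu$ with $v$ in place of $u_{i}$.

\begin{defn} \label{DefNash}
The \emph{regret} and the \emph{local regret} of player $i$ under $\bu$ are
\begin{align*}
	\epsilon^{N}_{i} &\doteq J^{N}_{i}(\bu)-\inf_{v}J^{N}_{i}\bigl([\bu^{-i},v]\bigr), &
	\epsilon^{N,\mathrm{loc}}_{i} &\doteq \Bigl(J^{N}_{i}(\bu)-\inf_{v\text{ narrow}}J^{N}_{i}\bigl([\bu^{-i},v]\bigr)\Bigr)^{+}.
\end{align*}
If all (local) regrets are at most $\epsilon$, then $\bu$ is a \emph{(local) $\epsilon$-Nash equilibrium}; for $\epsilon=0$, it is a \emph{(local) Nash equilibrium}.
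\end{defn}

\begin{rem}
In \citet{fischer17}, narrow strategies may also use a private independent random variable. A local $\epsilon$-Nash equilibrium in that sense is one in ours. The local equilibria of Section~\ref{SectExamples} are such in both senses.
\end{rem}

For the rest of this section, fix $N$, $\bu$ and $i$, and abbreviate
\begin{align*}
	&x\doteq X^{N}_{i},& &u\doteq u_{i},& &m(t)\doteq 1+\sup_{s\leq t}|\mu^{N}(s)|.&
\end{align*}
Constants denoted by $C$ may change from line to line. They never depend on $N$, $i$, the initial states or the strategies. Given a deviation $v$ of player $i$, let $\tilde{X}$ and $\tilde{\mu}$ be the state vector and the empirical flow under $[\bu^{-i},v]$. Set
\begin{align*}
	\tilde{x}&\doteq\tilde{X}_{i},& \Delta&\doteq\Psi(\tilde{x},\tilde{\mu},v)-\Psi(x,\mu^{N},u),\\
	D(t)&\doteq|\tilde{X}(t)-X^{N}(t)|_{p},& D^{\ast}&\doteq\sup\nolimits_{t}D(t).
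\end{align*}
Thus $\Mean\Delta\geq-\epsilon^{N}_{i}$. Notice that $|\tilde{x}-x|\leq D$ and $\dd_{p}(\tilde{\mu},\mu^{N})\leq N^{-1/p}D$.

\begin{lemma} \label{LemmaDeviation}
For every strategy $v$, the following hold.
\begin{enumerate}[(i)]
	\item Lemma~\ref{LemmaIto} applies to $U=\tilde{X}-X^{N}$ with $\kappa=2L$, $\ell=0$ and
\[
	g=2K\bigl(m+|x|+|u|+|v|\bigr)\one_{\{v\neq u\}}.
\]

	\item Let $w(t)\doteq m(t)+|x(t)|+|v(t)|\one_{\{t<T\}}$. Replacing $(x,\mu^{N})$ by $(\tilde{x},\tilde{\mu})$ changes $f(t,\cdot,\cdot,v(t))$ at a time $t<T$, and $F$ at time $t=T$, by at most $CD(t)(D(t)+w(t))^{p-1}$. In particular,
\[
	\Bigl|\Delta-\int_{0}^{T}\bigl(f(t,x,\mu^{N},v)-f(t,x,\mu^{N},u)\bigr)dt\Bigr| \leq C\int D(D+w)^{p-1}d\lambda.
\]

	\item If $v=u$ before time $t$ and $\tau$ is a stopping time with values in $[t,T]$, then
\[
	\Bigl\|\sup_{[t,\tau]}\bigl(|\tilde{x}|+|\tilde{\mu}|\bigr)\Bigr\|_{p,t} \leq C\Bigl(|x(t)|+\Bigl\|m(\tau)+\int_{t}^{\tau}|v|\,ds\Bigr\|_{p,t}\Bigr).
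\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(i) follows from (A2) and (A3), part~(ii) from (A4). For (iii), take $U_{i}\doteq\tilde{x}$ and $U_{j}\doteq N^{-1/p}(\tilde{X}_{j}-X^{N}_{j})$ for $j\neq i$. Then $|U(t)|_{p}=|x(t)|$. Since $N^{-1/p}|x|\leq m$, we have
\begin{align*}
	&\dd_{p}(\tilde{\mu},\mu^{N})\leq N^{-1/p}D\leq|U|_{p}+m,& &|\tilde{\mu}|\leq|U|_{p}+2m.&
\end{align*}
Use (A3) for $U_{i}$ and (A2) for the other components. Lemma~\ref{LemmaIto}(a) then applies with $\ell=m$, $g=K|v|$, and $\kappa$ depending only on $K$ and $L$.
\end{proof}

The constant strategy $\gamma_{0}$ is narrow. Part~(iii) with $t=0$ and (A5) give the first of the following bounds, and (A6) then gives the second:
\begin{equation} \label{EqEnergy}
\begin{split}
	J^{N}_{i}\bigl([\bu^{-i},\gamma_{0}]\bigr) &\leq C\bigl(1+\Mean|\xi^{N}_{i}|^{p}+\Mean\|\mu^{N}\|^{p}\bigr),\\
	\Mean\En_{p}(u_{i}) &\leq C\bigl(1+\epsilon^{N,\mathrm{loc}}_{i}+\Mean|\xi^{N}_{i}|^{p}+\Mean\|\mu^{N}\|^{p}\bigr).
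\end{split}
\end{equation}
These bounds involve the $p$-th moment of the flow, and they give no uniform integrability. The next result has neither drawback.

\begin{prop} \label{PropGrowth}
Let $q\in(p-1,p]$, and let $Z$ be the c{\`a}dl{\`a}g version of $Z(t)\doteq\|m(T)\|_{q,t}$. There is a constant $C$, depending only on $q$, $p$, $T$, $K$, $L$, $c_{0}$, $|\gamma_{0}|$, such that
\[
	\Mean\int_{0}^{T}\Bigl(\bigl(|u_{i}(t)|-C\bigl(|X^{N}_{i}(t)|+Z(t)\bigr)\bigr)^{+}\Bigr)^{p}dt \leq C\epsilon^{N}_{i}.
\]
\end{prop}

\begin{proof}
Write $\epsilon\doteq\epsilon^{N}_{i}$, and set
\begin{align*}
	&y(s,t)\doteq\sup_{[s,t]}|x|+\Bigl(\int_{s}^{t}|u|^{q}\Bigr)^{1/q},& &Y(t)\doteq\|y(t,T)\|_{q,t}.&
\end{align*}
More precisely, $Y^{q}$ is the optional projection of the continuous non-increasing process $y(\cdot,T)^{q}$. It is a finite c{\`a}dl{\`a}g supermartingale. We have $Y\geq|x|$, $Z\geq m\geq1$, and $y(s,T)\leq y(s,t)+y(t,T)$. By (A3) and Lemma~\ref{LemmaIto}(a), for every stopping time $\tau$ with values in $[t,T]$,
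\begin{equation} \label{EqOwnState}
	\|y(t,\tau)\|_{q,t}\leq C\Bigl(|x(t)|+\|m(\tau)\|_{q,t}+\Bigl(\Mean_{t}\int_{t}^{\tau}|u|^{q}\Bigr)^{1/q}\Bigr).
\end{equation}
There are four steps. The first bounds the control by $Y+Z$. The other three bound $Y$ by $|x|+Z$, going backward in time.

\textbf{First step}. For $\Lambda\geq1$, set $e\doteq|u|\one_{\{|u|>\Lambda(Y+Z)\}}$. Given an interval $I\subset[0,T]$, let $v\doteq\gamma_{0}$ at those times in $I$ at which $e>0$, and $v\doteq u$ otherwise. In Lemma~\ref{LemmaDeviation}(i) we then have $g\leq Ce\one_{I}$. By (A5) and (A6),
\[
	f(t,x,\mu^{N},v)-f(t,x,\mu^{N},u)\leq(C\Lambda^{-p}-c_{0})\,e^{p}\,\one_{I}.
\]
Lemma~\ref{LemmaIto}(a) and H{\"o}lder's inequality give $\Mean(D^{\ast})^{p}\leq C|I|^{p-1}\Mean\int_{I}e^{p}$. Next, let $d\pi\doteq w^{p-1}d\lambda$. As $|v|\leq|u|+|\gamma_{0}|$, we have $\pi([s,T])\leq C(m(T)+y(s,T))^{p-1}$. Lemma~\ref{LemmaIto}(c) with $r=q/(p-1)>1$ yields
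\[
	\Mean\int Dw^{p-1}d\lambda\leq C\Mean\int_{I}e\,(Y+Z)^{p-1}\leq C\Lambda^{1-p}\Mean\int_{I}e^{p}.
\]
By Lemma~\ref{LemmaDeviation}(ii), with $C$ independent of $\Lambda$ and $I$,
\[
	-\epsilon\leq\Mean\Delta\leq\bigl(-c_{0}+C\Lambda^{1-p}+C|I|^{p-1}\bigr)\Mean\int_{I}e^{p}.
\]
Fix $\Lambda$ large, and sum over a partition of $[0,T]$ into short intervals. This gives
\begin{align} \label{EqNeedle}
	&|u|\leq\Lambda(Y+Z)+e,& &\Mean\int_{0}^{T}e^{p}\leq C\epsilon.&
\end{align}

\textbf{Second step}. We set up the induction. Let $A\geq1$, $h=T/n$ and $t_{k}\doteq kh$; the values of $A$ and $n$ will be chosen below. Constants $C$ do not depend on these two parameters. Constants $B$, $B_{k}$ may depend on $A$, $n$, $k$, in addition to the quantities listed in the statement.

We claim that, for each $k\in\{0,\ldots,n\}$, there are a constant $B_{k}$ and a random variable $\zeta_{k}\geq(\int_{0}^{T}e^{p})^{1/p}$ with $\Mean\zeta_{k}^{p}\leq B_{k}\epsilon$ such that the c{\`a}dl{\`a}g process $S_{k}(t)\doteq\|m(T)+\zeta_{k}\|_{q,t}$ satisfies
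\begin{align}
	Y(s)&\leq B_{k}\bigl(|x(s)|+S_{k}(s)\bigr)\quad\text{for all }s\in[t_{k},T], \label{EqCrude}\\
	Y(t_{k})&\leq A|x(t_{k})|+B_{k}S_{k}(t_{k}). \label{EqFine}
\end{align}
The claim implies the proposition. Indeed, \eqref{EqNeedle} and \eqref{EqCrude} with $k=0$ give
\[
	|u(t)|\leq B\bigl(|x(t)|+Z(t)\bigr)+B\|\zeta_{0}\|_{q,t}+e(t),
\]
and $\Mean\|\zeta_{0}\|_{q,t}^{p}\leq\Mean\zeta_{0}^{p}$ because $q\leq p$.

For $k=n$, the claim holds with $\zeta_{n}\doteq(\int_{0}^{T}e^{p})^{1/p}$, since $Y(T)=|x(T)|$. Suppose that it holds for $k+1$, and write $S\doteq S_{k+1}$. Observe that $S^{q}$ is a martingale, that $S\geq Z$, and that
\begin{equation} \label{EqSDominates}
	S(s)\geq m(s)+\Bigl(\int_{0}^{s}e^{p}\Bigr)^{1/p},\quad s\in[0,T].
\end{equation}

\textbf{Third step}. Let $s\in[t_{k},t_{k+1})$. By \eqref{EqFine} at $t_{k+1}$,
\[
	Y(s)\leq\|y(s,t_{k+1})\|_{q,s}+\|Y(t_{k+1})\|_{q,s}\leq(1+A)\|y(s,t_{k+1})\|_{q,s}+B_{k+1}S(s).
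\]
By \eqref{EqOwnState}, \eqref{EqNeedle} and the supermartingale property of $Y^{q}$, there is a constant $C_{1}$ such that
\[
	\|y(s,t_{k+1})\|_{q,s}\leq C_{1}\bigl(|x(s)|+S(s)+h^{1/q}\,Y(s)\bigr).
\]
Given $A$, we choose $n$ so that $(1+A)C_{1}h^{1/q}\leq1/2$. The term $Y(s)$ is then absorbed. By right-continuity and the induction hypothesis,
\begin{equation} \label{EqCrudeNew}
	Y\leq B\bigl(|x|+S\bigr)\quad\text{on }[t_{k},T].
\end{equation}

\textbf{Fourth step}. It remains to bring the coefficient of $|x(t_{k})|$ back to $A$. Write $t\doteq t_{k}$ and $a\doteq|x(t)|$. For $\delta\in(0,1)$, set
\[
	G\doteq\{S(t)\leq\delta a\}\cap\{Y(t)>Aa\}\in\cF_{t}.
\]
Let $\theta\doteq\inf\{s\in[t,T]:S(s)>a\}$, with $\inf\emptyset=\infty$, and put $H\doteq\{\theta\leq T\}$, $\tau\doteq\theta\wedge T$. Let $v\doteq\gamma_{0}$ on $[t,\tau)$ if $G$ occurs, and $v\doteq u$ otherwise. Outside $G$, we have $\Delta=0$. The estimates that follow hold on $G$, with constants independent of $\delta$.

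First, $a\geq1$, and $\Mean_{t}\one_{H}\leq\delta^{q}$ by Doob's inequality. By \eqref{EqSDominates} and the continuity of its right-hand side, $m(\tau)+(\int_{0}^{\tau}e^{p})^{1/p}\leq a$. By \eqref{EqNeedle} and \eqref{EqCrudeNew}, $|u|\leq B(|x|+a)+e$ on $[t,\tau)$. Apply Lemma~\ref{LemmaIto}(a) first to $x$ stopped at $\tau$, with $\kappa=B$, $\ell=a$, $g=Ke$, and then to $\tilde{X}-X^{N}$. For each $r\geq1$, with $B$ depending on $r$, we obtain
\begin{equation} \label{EqAllMoments}
	\Bigl\|\sup_{[t,\tau]}|x|+D^{\ast}\Bigr\|_{r,t}\leq Ba.
\end{equation}

We split $\Delta$ into two parts. For the running costs on $[t,\tau)$, and for the terminal costs outside $H$, use (A5), (A6) and $F\geq0$. The remaining costs occur only on $H$, at times when $v=u$; for these, use Lemma~\ref{LemmaDeviation}(ii). Thus
\[
\begin{split}
	\Delta&\leq C\sup_{[t,\tau]}\bigl(1+|\tilde{x}|+|\tilde{\mu}|\bigr)^{p}-c_{0}\int_{t}^{\tau}|u|^{p}\\
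	&\quad+C\one_{H}D^{\ast}\bigl(D^{\ast}+m(T)+y(t,T)\bigr)^{p-1}.
\end{split}
\]
By Lemma~\ref{LemmaDeviation}(iii), the first term has conditional expectation at most $Ca^{p}$. By \eqref{EqCrudeNew} and \eqref{EqAllMoments}, $\|D^{\ast}+m(T)+y(t,T)\|_{q,t}\leq Ba$. Since $q>p-1$, there is $r<\infty$ with $2/r+(p-1)/q=1$. H{\"o}lder's inequality gives
\begin{equation} \label{EqGain}
	\Mean_{t}\Delta\leq\bigl(C+B\delta^{q/r}\bigr)a^{p}-c_{0}\Mean_{t}\int_{t}^{\tau}|u|^{p}.
\end{equation}

On the other hand, $Y(t)\leq\|y(t,\tau)\|_{q,t}+\|\one_{H}Y(\tau)\|_{q,t}$. By \eqref{EqCrudeNew}, optional stopping and \eqref{EqAllMoments},
\[
	\|\one_{H}Y(\tau)\|_{q,t}\leq B\bigl(\|\one_{H}\|_{2q,t}\,\|x(\tau)\|_{2q,t}+S(t)\bigr)\leq B\delta^{1/2}a.
\]
Together with \eqref{EqOwnState}, this yields
\begin{equation} \label{EqYUpper}
	Y(t)\leq\bigl(C+B\delta^{1/2}\bigr)a+C\Bigl(\Mean_{t}\int_{t}^{\tau}|u|^{p}\Bigr)^{1/p}.
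\end{equation}

Now fix $\delta$ so small that $B\delta^{q/r}\leq1$ in \eqref{EqGain} and $B\delta^{1/2}\leq1$ in \eqref{EqYUpper}. The two inequalities combine to
\[
	\Mean_{t}\Delta\leq C_{2}a^{p}-Y(t)^{p}/C_{2}\quad\text{on }G,
\]
where $C_{2}\geq1$ does not depend on $A$, $n$ or $k$. We may therefore take $A\doteq(C_{2}(C_{2}+1))^{1/p}$ from the outset. Then $\Mean_{t}\Delta\leq-a^{p}$ on $G$, so that $\Mean[a^{p}\one_{G}]\leq\epsilon$.

Set $\zeta_{k}\doteq\zeta_{k+1}+a\one_{G}$. As $S_{k}\geq S$, \eqref{EqCrude} follows from \eqref{EqCrudeNew}. To check \eqref{EqFine}, suppose that $Y(t)>Aa$. Either $G$ occurs, and then $a\leq S_{k}(t)$, or else $a<S(t)/\delta$. In both cases, \eqref{EqCrudeNew} gives $Y(t)\leq B(1+1/\delta)S_{k}(t)$. This completes the induction.
\end{proof}

%-------

\section{Mean field games} \label{SectLimit}

An \emph{environment} on a stochastic basis is a triple $(\xi,W,\mu)$ consisting of an $\cF_{0}$-measurable initial state, a $d_{1}$-dimensional $(\cF_{t})$-Wiener process, and an adapted flow with paths in $\cM_{p}$. A \emph{control} is an $\cR_{p}$-valued random variable $\rho$ whose restriction to $\Gamma\times[0,t]$ is $\cF_{t}$-measurable for every $t$. It is \emph{simple} if it is given by a process with finitely many values that is constant on the intervals of a deterministic partition. By (A2), (A3) and localization, the equation
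\begin{equation} \label{EqLimitDynamics}
	X(t)=\xi+\int_{\Gamma\times[0,t]}b\bigl(s,X(s),\mu(s),\gamma\bigr)\rho(d\gamma,ds)+\int_{0}^{t}\sigma\bigl(s,X(s),\mu(s)\bigr)dW(s)
\end{equation}
has a unique strong solution $X^{\rho}$. Almost surely, it is a measurable function of $(\xi,W,\mu,\rho)$ that depends only on the law of this quadruple. Set
\begin{align*}
	&\cC(\rho)\doteq\Psi(X^{\rho},\mu,\rho),& &J(\rho)\doteq\Mean\cC(\rho),& &V\doteq\inf_{\rho}J(\rho).&
\end{align*}
The next lemma is of a standard kind; a proof is given in Appendix~\ref{AppStability}.

\begin{lemma} \label{LemmaStability}
For each $n$, let $\rho_{n}$ be a control in an environment $(\xi_{n},W_{n},\mu_{n})$, and let $\eta_{n}$ be a random variable on the same basis with values in a fixed Polish space.
\begin{enumerate}[(i)]
	\item If $|\xi_{n}|+\|\mu_{n}\|+\En_{p}(\rho_{n})$ is bounded in probability, then $(X^{\rho_{n}})$ is tight.

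	\item Suppose that $(\xi_{n},W_{n},\mu_{n},\rho_{n},\eta_{n})\to(\xi,W,\mu,\rho,\eta)$ in distribution, where $\rho$ is a control in the environment $(\xi,W,\mu)$. Then this convergence holds jointly with $X^{\rho_{n}}\to X^{\rho}$ and $\cC(\rho_{n})\to\cC(\rho)$.
\end{enumerate}
\end{lemma}

A subfiltration $(\cH_{t})$ is \emph{immersed} in $(\cF_{t})$ if $\Mean[\zeta\,|\,\cH_{T}]$ has an $\cH_{t}$-measurable version for every bounded $\cF_{t}$-measurable $\zeta$. The filtration generated by $\xi$ and $W$ is always immersed.

\begin{lemma} \label{LemmaApprox}
Fix an environment with $\Mean[|\xi|^{p}+\|\mu\|^{p}]<\infty$.
\begin{enumerate}[(i)]
	\item If $\rho_{n}\to\rho$ in probability and $(\En_{p}(\rho_{n}))$ is uniformly integrable, then $\Mean\|X^{\rho_{n}}-X^{\rho}\|^{p}\to0$ and $J(\rho_{n})\to J(\rho)<\infty$.

	\item Every control with $\Mean\En_{p}(\rho)<\infty$ is such a limit of simple controls.

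	\item If the environment is adapted to an immersed filtration $(\cH_{t})$, then $V$ is the infimum of $J$ over the simple $(\cH_{t})$-adapted controls.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma~\ref{LemmaIto}(a) gives $\Mean\|X^{\rho}\|^{p}<\infty$. Set
\[
	A_{n}(t)\doteq\int_{\Gamma\times[0,t]}b\bigl(s,X^{\rho}(s),\mu(s),\gamma\bigr)(\rho_{n}-\rho)(d\gamma,ds).
\]
Then $\|A_{n}\|\to0$ in probability and, by (A3) and uniform integrability, in $L^{p}$. Apply Lemma~\ref{LemmaIto}(a) to $X^{\rho_{n}}-X^{\rho}-A_{n}$, with $\kappa=L$, $g=0$ and $\ell(t)=\sup_{[0,t]}|A_{n}|$. This gives the convergence of the states. The costs converge by the continuity of $\Psi$ and (A5).

(ii) Moving the mass of $\rho$ on $\{|\gamma|>M\}$ to $\gamma_{0}$, and letting $M\to\infty$, we reduce the claim to controls carried by a compact subset of $\Gamma$. By the chattering lemma \citep[Theorem~3.5.2]{kushner90}, such a control is a limit in probability of simple controls with values in the same compact set.

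(iii) By (A6), (i) and (ii), it is enough to compare with a simple control $v$. Let $v_{j}$ be its value on $[t_{j},t_{j+1})$. By immersion, the conditional law of $(v_{0},\ldots,v_{j})$ given $\cH_{T}$ is $\cH_{t_{j}}$-measurable. Take uniform random variables $\vartheta_{0},\vartheta_{1},\ldots$, independent of each other and of $\cH_{T}$. Using $\vartheta_{j}$, draw $v'_{j}$ from the conditional law of $v_{j}$ given $\cH_{T}$ and the earlier values, evaluated at $v'_{0},\ldots,v'_{j-1}$. Then $(\xi,W,\mu,v')$ has the law of $(\xi,W,\mu,v)$, so $J(v')=J(v)$. For fixed values of the $\vartheta_{j}$, the control $v'$ is simple and $(\cH_{t})$-adapted. By Fubini's theorem, one of these controls costs at most $J(v)$.
\end{proof}

We now compare the problem of one player in the $N$-player game with a problem in which the flow is frozen.

\begin{lemma} \label{LemmaFreeze}
Let $\bu$ be a strategy vector, and let $\mu$ be an adapted flow on the same basis with $\Mean\|\mu\|^{p}<\infty$. Let $J^{\mu}_{i}$ be the cost functional of the environment $(\xi^{N}_{i},W^{N}_{i},\mu)$. Set
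\begin{align*}
	\delta_{N}&\doteq N^{-1/p}+\Mean\bigl[\dd_{\cM}(\mu^{N},\mu)^{p}\bigr]^{1/p},\\
	\beta_{i}&\doteq1+\Mean\bigl[|\xi^{N}_{i}|^{p}+\|\mu\|^{p}+\|\mu^{N}\|^{p}+\En_{p}(u_{i})\bigr].
\end{align*}
Then, for every class $\mathcal{A}$ of strategies that contains $\gamma_{0}$,
\[
	\bigl|J^{N}_{i}(\bu)-J^{\mu}_{i}(u_{i})\bigr|+\Bigl|\inf_{v\in\mathcal{A}}J^{N}_{i}\bigl([\bu^{-i},v]\bigr)-\inf_{v\in\mathcal{A}}J^{\mu}_{i}(v)\Bigr|\leq C\delta_{N}\beta_{i}.
\]
\end{lemma}

\begin{proof}
Both cost functionals are at most $C\beta_{i}$ at $v=\gamma_{0}$. By (A6), it is therefore enough to compare them for strategies with $\Mean\En_{p}(v)\leq C\beta_{i}$, and these include $u_{i}$. For such $v$, Lemmas~\ref{LemmaIto}(a) and \ref{LemmaDeviation} bound $\|x\|$, $\|\tilde{x}\|$, $\|\tilde{\mu}\|$, $\|X^{v}\|$ and $D^{\ast}$ in $L^{p}$ by $C\beta_{i}^{1/p}$. Hence $\dd_{\cM}(\tilde{\mu},\mu)$ is bounded in $L^{p}$ by $C\delta_{N}\beta_{i}^{1/p}$. So is $\|\tilde{x}-X^{v}\|$, by Lemma~\ref{LemmaIto}(a) with $\ell(t)=\sup_{[0,t]}\dd_{p}(\tilde{\mu},\mu)$. Conclude by (A4) and H{\"o}lder's inequality.
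\end{proof}

The first notion of solution is that of \citet[Definition~4.3 with Lemma~4.1]{fischer17}.

\begin{defn} \label{DefSolution}
Let $d_{0}=0$. A measure $\Theta\in\cP_{p}(\cZ)$ with flow $\fm\doteq\mu_{\Theta}$ is a \emph{solution of the mean field game} if the following hold:
\begin{enumerate}[(i)]
	\item under $\Theta$, $\hat{W}$ is a $(\cG_{t})$-Wiener process and $\hat{X}=X^{\hat{\rho}}$ in the environment $(\hat{X}(0),\hat{W},\fm)$;

	\item $J(\hat{\rho})\leq J(\rho)$ for every control $\rho$ in every environment $(\xi,W,\fm)$ in which $\xi$ has law $\fm(0)$.
\end{enumerate}
\end{defn}

Random limits are described on $\bar{\Omega}\doteq\cP_{p}(\cZ)\times\cZ$, with coordinates $(\hat{Q},\hat{X},\hat{\rho},\hat{W})$ and flow $\hat{\mu}\doteq\mu_{\hat{Q}}$. Let $\bar{\cF}_{t}$ be generated by $\cG_{t}$ and the restriction of $\hat{Q}$ to $\cG_{t}$. Like $\cG_{t}$, it is generated by a continuous map into a Polish space. A law $\Pi\in\cP(\cP_{p}(\cZ))$ induces the probability measure $\bar{\Pi}(d\Theta,dz)\doteq\Pi(d\Theta)\Theta(dz)$ on $\bar{\Omega}$. For $R>0$, set
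\[
	\tau_{R}\doteq T\wedge\inf\Bigl\{t:\ t+\sup_{s\leq t}\bigl(|\hat{X}(s)|+|\hat{\mu}(s)|\bigr)+\int_{\Gamma\times[0,t]}|\gamma|^{p}d\hat{\rho}\geq R\Bigr\}.
\]
The functional inside the braces is jointly continuous and strictly increasing in $t$. Hence the stopping time $\tau_{R}$ is a continuous function on $\bar{\Omega}$. Given a simple control $v$, let $v^{R}$ be the control that equals $v$ before $\tau_{R}$ and $\hat{\rho}$ afterwards.

\begin{defn} \label{DefWeak}
A law $\Pi\in\cP(\cP_{p}(\cZ))$ is a \emph{weak solution of the mean field game} if the following hold, expectations being taken under $\bar{\Pi}$:
\begin{enumerate}[(i)]
	\item $\hat{W}$ is an $(\bar{\cF}_{t})$-Wiener process and $\hat{X}=X^{\hat{\rho}}$ in the environment $(\hat{X}(0),\hat{W},\hat{\mu})$;

	\item under $\Pi$-almost every $\Theta$, $\hat{W}^{c}$ is deterministic and $\hat{W}^{\circ}$ is a $(\cG_{t})$-Wiener process;

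	\item $\Mean[\|\hat{\mu}\|^{q}+\En_{q}(\hat{\rho})]<\infty$ for some $q\in(p-1,p]$;

	\item $\Mean[\cC(v^{R})-\cC(\hat{\rho})]\geq0$ for every simple control $v$ and every $R>0$.
\end{enumerate}
It has \emph{finite costs} if (iii) holds with $q=p$.
\end{defn}

The mean field condition is built into $\bar{\Pi}$, under which $\hat{Q}$ is the conditional law of $(\hat{X},\hat{\rho},\hat{W})$ given $\hat{Q}$.

The expectation in (iv) exists by (i) and (iii). Indeed, the two controls differ only before $\tau_{R}$, so Lemma~\ref{LemmaIto}(a) bounds $D^{\ast}\doteq\|X^{v^{R}}-\hat{X}\|$ in every $L^{r}$. By (A4) and (A5),
\begin{equation} \label{EqIntegrable}
\begin{split}
	&|\cC(v^{R})-\cC(\hat{\rho})|\leq C_{R,v}(1+D^{\ast})^{p}\,\Upsilon,\\
	&\Upsilon\doteq\int\bigl(1+|\hat{X}|+\|\hat{\mu}\|\bigr)^{p-1}d\lambda+\En_{p-1}(\hat{\rho}).
\end{split}
\end{equation}
Jensen's inequality gives $\Mean|\hat{X}(t)|^{q}\leq\Mean|\hat{\mu}(t)|^{q}$, so $\Upsilon\in L^{q/(p-1)}$. The difference of the costs is thus bounded in $L^{r}$ for $1\leq r<q/(p-1)$. The bound depends on $v$ and $\Pi$ only through $\max|v|$ and the expectation in (iii).

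\begin{lemma} \label{LemmaFiniteCosts}
If $\Pi$ is a weak solution with finite costs, then $J(\hat{\rho})=V<\infty$.
\end{lemma}

\begin{proof}
Let $v$ be simple. Pointwise on $\bar{\Omega}$, $v^{R}=v$ for large $R$, and $\En_{p}(v^{R})\leq\En_{p}(v)+\En_{p}(\hat{\rho})$. By Lemma~\ref{LemmaApprox}(i), $J(\hat{\rho})\leq J(v^{R})\to J(v)$. Now use Lemma~\ref{LemmaApprox}(iii).
\end{proof}

\begin{rem}
A weak solution with finite costs is therefore a weak solution in the sense of \citet{cdl16} and \citet{lacker16}, written on canonical space, except that its initial distribution may be random. Lemma~\ref{LemmaApprox}(iii) takes care of the randomized competitors admitted there. The localization in (iv) matters only for infinite costs, which do occur in the limit; see Remark~\ref{RemInfinite}.
\end{rem}

%-------

\section{Convergence of Nash equilibria} \label{SectConvergence}

Let $N$ range over an infinite subset of $\mathbb{N}$. For each $N$, let $\bu^{N}$ be a strategy vector for the $N$-player game. Its normalized occupation measure is
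\begin{align*}
	&Q^{N}\doteq\frac{1}{N}\sum_{i=1}^{N}\delta_{z^{N}_{i}}\in\cP_{p}(\cZ),& &z^{N}_{i}\doteq(X^{N}_{i},u^{N}_{i},W^{N}_{i}).&
\end{align*}
Let $\Pi_{N}$ be the law of $Q^{N}$. We use three conditions:
\begin{gather}
	\bar{\epsilon}_{N}\doteq\frac{1}{N}\sum_{i=1}^{N}\epsilon^{N}_{i}\longrightarrow0\quad\text{as }N\to\infty; \label{CondN}\tag{N}\\
	\text{the random measures $\mu^{N}(0)$ are tight in $\cP_{p}(\R^{d})$}; \label{CondI}\tag{I}\\
	\sup_{N}\Mean\|\mu^{N}\|^{q_{0}}<\infty\quad\text{for some }q_{0}>p-1. \label{CondM}\tag{M}
\end{gather}
Under \eqref{CondM}, we take $q_{0}\leq p$ and fix $q\in(p-1,q_{0})$. Constants may now depend on the supremum in \eqref{CondM}.

\begin{rem} \label{RemConditions}
Condition~\eqref{CondI} is necessary for the tightness of $(Q^{N})$. It holds if the initial states are i.i.d.\ with a fixed law in $\cP_{p}(\R^{d})$. As to \eqref{CondM}, Lemma~\ref{LemmaIto}(a) applied to $N^{-1/p}X^{N}$ gives
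\[
	\Mean\|\mu^{N}\|^{p}\leq C\Bigl(1+\Mean|\mu^{N}(0)|^{p}+\frac{T^{p-1}}{N}\sum_{i=1}^{N}\Mean\En_{p}(u^{N}_{i})\Bigr).
\]
Grant \eqref{CondN} and $\sup_{N}\Mean|\mu^{N}(0)|^{p}<\infty$. By (A6), \eqref{CondM} then holds with $q_{0}=p$ whenever the average costs are bounded. This is automatic if the bounds in (A3) and (A5) hold without the term $|\nu|$, by comparison with $\gamma_{0}$. Condition~\eqref{CondM} is also automatic for small $T$, by \eqref{EqEnergy}, since the constants there and above are uniform in $T\leq1$.
\end{rem}

Let $\iota$ be uniformly distributed on $\{1,\ldots,N\}$ and independent of the game, and adjoin it to $\cF_{0}$. Then $(Q^{N},z^{N}_{\iota})$ has law $\bar{\Pi}_{N}$. Moreover, $X^{N}_{\iota}$ solves \eqref{EqLimitDynamics} with control $u^{N}_{\iota}$ in the environment $(\xi^{N}_{\iota},W^{N}_{\iota},\mu^{N})$. By Proposition~\ref{PropGrowth}, there are progressively measurable processes $e_{i}\geq0$ with
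\begin{align} \label{EqGrowthAll}
	&|u^{N}_{i}|\leq C\bigl(|X^{N}_{i}|+Z\bigr)+e_{i},& &\Mean\int_{0}^{T}e_{i}^{p}\leq C\epsilon^{N}_{i},&
\end{align}
where $Z(t)=\|m(T)\|_{q,t}$ is the same for all players.

\begin{lemma} \label{LemmaTightness}
Under \eqref{CondN}, \eqref{CondI} and \eqref{CondM}, the family $(\Pi_{N})$ is pre-compact in $\cP(\cP_{p}(\cZ))$.
\end{lemma}

\begin{proof}
For $M>0$, consider on $\cZ$ the tail function
\[
	\Phi_{M}\doteq\bigl((\|\hat{X}\|-M)^{+}\bigr)^{p}+\int\bigl((|\gamma|-M)^{+}\bigr)^{p}d\hat{\rho}.
\]
We first show that
\begin{equation} \label{EqTails}
	\lim_{M\to\infty}\sup_{N}\Prb\Bigl(\int\Phi_{M}\,dQ^{N}>\eta\Bigr)=0\quad\text{for every }\eta>0.
\end{equation}
Fix $R\geq1$, and let $\theta$ be the first time at which $Z$ exceeds $R$. By Doob's inequality and \eqref{CondM}, $\Prb(\theta\leq T)\leq CR^{-q}$. Before $\theta$, we have $m\leq R$ and $|u^{N}_{i}|\leq C(|X^{N}_{i}|+R)+e_{i}$. Apply Lemma~\ref{LemmaIto}(b) to $X^{N}_{i}$ stopped at $\theta$, with $\ell=R$ and $g=Ke_{i}$. On $\{\theta>T\}$, it gives
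\begin{align*}
	&\|X^{N}_{i}\|\leq H_{i}+\chi_{i},& &|u^{N}_{i}|\leq H_{i}+\chi_{i}+e_{i},&
\end{align*}
where $H_{i}\doteq C\cE_{i}(0)(|\xi^{N}_{i}|+R)$ and $\chi_{i}\doteq C\int_{0}^{T}\cE_{i}e_{i}\,ds$. Therefore, on that event,
\[
	\int\Phi_{M}\,dQ^{N}\leq\frac{C}{N}\sum_{i=1}^{N}H_{i}^{p}\one_{\{H_{i}>M\}}+\frac{C}{N}\sum_{i=1}^{N}\Bigl(\chi_{i}^{p}+\int_{0}^{T}e_{i}^{p}\Bigr).
\]
As $\|\cE_{i}(s)\|_{p,s}\leq C$, the second term has expectation at most $C\bar{\epsilon}_{N}$. As $\|\cE_{i}(0)\|_{2p,0}\leq C$, the conditional expectation of the first term given $\cF_{0}$ is at most
\[
	C\int\min\bigl\{(|y|+R)^{p},\,M^{-p}(|y|+R)^{2p}\bigr\}\,\mu^{N}(0)(dy).
\]
This integral tends to zero as $M\to\infty$, uniformly for $\mu^{N}(0)$ in a compact subset of $\cP_{p}(\R^{d})$. By \eqref{CondI}, \eqref{CondN} and Markov's inequality, and since $R$ is arbitrary, \eqref{EqTails} holds with $\limsup_{N}$ in place of $\sup_{N}$. For fixed $N$, $\int\Phi_{M}dQ^{N}$ decreases to zero, so \eqref{EqTails} follows.

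Given $\eta>0$, we can now choose $(M_{k})$ such that every $Q^{N}$ lies, with probability at least $1-\eta$, in
\[
	\mathcal{K}\doteq\Bigl\{\Theta:\int\Phi_{M_{k}}d\Theta\leq4^{-k}\text{ for all }k\in\mathbb{N}\Bigr\}.
\]
Each $\Theta\in\mathcal{K}$ gives mass at least $1-2^{1-j}$ to the set where $\Phi_{M_{k}}\leq2^{-k}$ for all $k\geq j$, and the controls in that set form a pre-compact subset of $\cR_{p}$. Hence $(u^{N}_{\iota})$ is tight in $\cR_{p}$. By Lemma~\ref{LemmaStability}(i), $(X^{N}_{\iota})$ is tight as well, and $W^{N}_{\iota}$ has a fixed law. The mean measures of the $Q^{N}$ are thus tight, which implies that $(Q^{N})$ is tight in $\cP(\cZ)$ \citep[proof of Proposition~I.2.2]{sznitman91}. Finally, $\|\hat{X}\|^{p}$ is uniformly integrable over $\mathcal{K}$. A subset of $\mathcal{K}$ that is pre-compact in $\cP(\cZ)$ is therefore pre-compact in $\cP_{p}(\cZ)$.
\end{proof}

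\begin{thrm} \label{ThMain}
Suppose that \eqref{CondN}, \eqref{CondI} and \eqref{CondM} hold. Then $(\Pi_{N})$ is pre-compact in $\cP(\cP_{p}(\cZ))$, and every limit point $\Pi$ has the following properties.
\begin{enumerate}[(a)]
	\item $\Pi$ is a weak solution of the mean field game.

	\item If $\int\|\mu_{\Theta}\|^{p}\,\Pi(d\Theta)<\infty$, in particular if \eqref{CondM} holds with $q_{0}=p$, then $\Pi$ has finite costs.

	\item If $d_{0}=0$ and there is $\fm\in\cM_{p}$ with $\mu_{\Theta}=\fm$ for $\Pi$-almost every $\Theta$, then $\Pi$-almost every $\Theta$ is a solution of the mean field game.
\end{enumerate}
\end{thrm}

Before proving the theorem, we derive its consequence for local equilibria and establish a converse.

\begin{crll} \label{CorLocal}
Let $d_{0}=0$. Suppose that $\frac{1}{N}\sum_{i}\epsilon^{N,\mathrm{loc}}_{i}\to0$, that $\mu^{N}$ converges in distribution to a deterministic flow $\fm\in\cM_{p}$, and that $(\|\mu^{N}\|^{p})$ is uniformly integrable. Then \eqref{CondN} holds, $(\Pi_{N})$ is pre-compact, and every limit point is concentrated on solutions of the mean field game with flow $\fm$.
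\end{crll}

\begin{proof}
Conditions \eqref{CondI} and \eqref{CondM} clearly hold. Apply Lemma~\ref{LemmaFreeze} with $\mu=\fm$. By uniform integrability, $\delta_{N}\to0$, and $\frac{1}{N}\sum_{i}\beta_{i}$ is bounded by \eqref{EqEnergy}. By Lemma~\ref{LemmaApprox}(iii), $J^{\fm}_{i}$ has the same infimum over narrow strategies as over all strategies. Hence $\epsilon^{N}_{i}\leq\epsilon^{N,\mathrm{loc}}_{i}+C\delta_{N}\beta_{i}$. This gives \eqref{CondN}, and Theorem~\ref{ThMain}(c) applies.
\end{proof}

For $p=2$, condition~\eqref{CondT} bounds $\|\mu^{N}\|$ in $L^{2+\delta_{0}}$ \citep[Lemma~3.2]{fischer17}. Theorem~5.1 of that paper is thus a special case of Corollary~\ref{CorLocal}.

\begin{prop} \label{PropConverse}
Let $\Pi$ be a weak solution with finite costs. On suitable stochastic bases, there are initial states and $\epsilon_{N}$-Nash equilibria with $\epsilon_{N}\to0$ such that $\Pi_{N}\to\Pi$ and \eqref{CondM} holds with $q_{0}=p$.
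\end{prop}

\begin{proof}
Let $Q$ have law $\Pi$, and put $\mu\doteq\mu_{Q}$. Given $Q$, let $z_{i}=(\bar{X}_{i},\rho_{i},W_{i})$, $i\in\mathbb{N}$, be independent with law $Q$. Let $(\cH^{i}_{t})$ be the inverse image of $(\bar{\cF}_{t})$ under $(Q,z_{i})$, and let $(\cF_{t})$ be generated by these filtrations for $i\leq N$. For bounded $\cG_{t}$-measurable functions $h_{j}$,
\[
	\Mean\Bigl[\prod_{j\neq i}h_{j}(z_{j})\Bigm|Q,z_{i}\Bigr]=\prod_{j\neq i}\int h_{j}\,dQ
\]
is $\cH^{i}_{t}$-measurable. So $(\cH^{i}_{t})$ is immersed in $(\cF_{t})$, and this persists when both are augmented. In particular, each $W_{i}$ is an $(\cF_{t})$-martingale. By Definition~\ref{DefWeak}(ii), the $W_{i}$ share their component $W^{c}$, and $W^{c},W^{\circ}_{1},\ldots,W^{\circ}_{N}$ are independent. By L{\'e}vy's theorem, they form an $(\cF_{t})$-Wiener process.

On $(\bar{\Omega},\bar{\Pi})$, choose simple controls $v_{N}\to\hat{\rho}$ as in Lemma~\ref{LemmaApprox}(ii). Set
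\begin{align*}
	&\xi^{N}_{i}\doteq\bar{X}_{i}(0),& &u^{N}_{i}\doteq v_{N}(Q,z_{i}),& &X'_{i}\doteq X^{v_{N}}(Q,z_{i}).&
\end{align*}
Since $\Mean\|\bar{X}_{1}\|^{p}<\infty$, the law of large numbers gives $\Mean\dd_{p}(\frac{1}{N}\sum_{i\leq N}\delta_{z_{i}},Q)^{p}\to0$. By Lemma~\ref{LemmaApprox}(i), the same holds for the empirical measure $Q'_{N}$ of the triples $(X'_{i},u^{N}_{i},W_{i})$. By (A2) and the Burkholder--Davis--Gundy inequality, the function $a_{N}(t)\doteq\frac{1}{N}\sum_{i}\Mean\sup_{[0,t]}|X^{N}_{i}-X'_{i}|^{p}$ satisfies
\[
	a_{N}(t)\leq C\int_{0}^{t}a_{N}(s)ds+C\Mean\dd_{p}(Q'_{N},Q)^{p}.
\]
Gronwall's lemma yields $\Mean\dd_{p}(Q^{N},Q)^{p}\to0$, hence $\Pi_{N}\to\Pi$ and \eqref{CondM} with $q_{0}=p$. In Lemma~\ref{LemmaFreeze}, $\delta_{N}\to0$ and the $\beta_{i}$ are uniformly bounded. By Lemmas~\ref{LemmaApprox}(iii) and \ref{LemmaFiniteCosts}, the infimum of $J^{\mu}_{i}$ equals $J(\hat{\rho})$. Therefore $\max_{i}\epsilon^{N}_{i}\leq J(v_{N})-J(\hat{\rho})+o(1)\to0$.
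\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMain}]
Pre-compactness is Lemma~\ref{LemmaTightness}. Pass to a subsequence along which $\Pi_{N}\to\Pi$. Then $\bar{\Pi}_{N}\to\bar{\Pi}$, because $\Theta\mapsto\int h(\Theta,z)\Theta(dz)$ is continuous for bounded Lipschitz $h$. We write $\bar{\Mean}$ for expectation under $\bar{\Pi}$. The first three steps prove (a), the fourth (b), and the fifth (c).

\textbf{First step}. Under $\bar{\Pi}_{N}$, the increments of $\hat{W}$ after time $t$ are independent of $\bar{\cF}_{t}$. As $\bar{\cF}_{t}$ is generated by a continuous map, this remains true under $\bar{\Pi}$. Lemma~\ref{LemmaStability}(ii), with $\eta_{N}=X^{N}_{\iota}$, now gives $\hat{X}=X^{\hat{\rho}}$. This is property~(i) of Definition~\ref{DefWeak}.

The measures under which $\hat{W}^{c}$ is deterministic form a closed set, and it contains every $Q^{N}$. Let $s<t$. Let $h$ be bounded, continuous and $\cG_{s}$-measurable, and let $\psi$ be bounded, continuous and centered under the law of a Wiener increment over $[s,t]$. The random variables $h(z^{N}_{i})\psi(W^{\circ}_{i}(t)-W^{\circ}_{i}(s))$, $i\leq N$, are bounded and pairwise orthogonal. Their average thus tends to zero in $L^{2}$, so that
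\[
	\int h\cdot\psi\bigl(\hat{W}^{\circ}(t)-\hat{W}^{\circ}(s)\bigr)d\Theta=0\quad\text{for $\Pi$-almost every }\Theta.
\]
Countably many choices of $s$, $t$, $h$, $\psi$ give property~(ii).

\textbf{Second step}. We have $\Mean|X^{N}_{\iota}(t)|^{q}\leq\Mean\|\mu^{N}\|^{q}$ and $\Mean Z(t)^{q}=\Mean m(T)^{q}$. By \eqref{EqGrowthAll}, \eqref{CondN} and \eqref{CondM},
\begin{equation} \label{EqQBound}
	\sup_{N}\Mean\bigl[\|\mu^{N}\|^{q}+\En_{q}(u^{N}_{\iota})\bigr]<\infty.
\end{equation}
Property~(iii) follows by Fatou's lemma.

\textbf{Third step}. Fix $R>0$ and a simple control $v$ on $\bar{\Omega}$. Assume first that $v$ is adapted to the non-augmented filtration $(\bar{\cF}_{t})$ and that its values are $\bar{\Pi}$-almost surely continuous functions on $\bar{\Omega}$. Then $v^{R}\colon\bar{\Omega}\to\cR_{p}$ is almost surely continuous, too.

In the $N$-player game, $v^{N}_{i}\doteq v^{R}(Q^{N},z^{N}_{i})$ is a strategy. Let player $i$ alone deviate to it, and denote the resulting quantities of Section~\ref{SectPrelimit} by $\tilde{x}_{i}$, $\tilde{\mu}_{i}$, $D^{\ast}_{i}$, $\Delta_{i}$. Averaging over $i$, we have
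\begin{equation} \label{EqAveraged}
	\Mean\Delta_{\iota}\geq-\bar{\epsilon}_{N}.
\end{equation}
The strategies $v^{N}_{i}$ and $u^{N}_{i}$ differ only before $\tau_{R}(Q^{N},z^{N}_{i})$. In Lemma~\ref{LemmaDeviation}(i), $\int_{0}^{T}g\,dt$ is therefore bounded by a constant depending on $R$ and $\max|v|$. So $D^{\ast}_{\iota}$ is bounded in every $L^{r}$, uniformly in $N$, and $\dd_{\cM}(\tilde{\mu}_{\iota},\mu^{N})\leq N^{-1/p}D^{\ast}_{\iota}\to0$ in probability.

Now $\tilde{x}_{\iota}$ solves \eqref{EqLimitDynamics} with control $v^{N}_{\iota}$ in the environment $(\xi^{N}_{\iota},W^{N}_{\iota},\tilde{\mu}_{\iota})$. By the mapping theorem and Lemma~\ref{LemmaStability}(ii), with $\eta_{N}=(Q^{N},z^{N}_{\iota})$,
\[
	\Delta_{\iota}\longrightarrow\cC(v^{R})-\cC(\hat{\rho})\quad\text{in distribution}.
\]
As in \eqref{EqIntegrable}, Lemma~\ref{LemmaDeviation}(ii) gives $|\Delta_{\iota}|\leq C_{R,v}(1+D^{\ast}_{\iota})^{p}\,\Upsilon(Q^{N},z^{N}_{\iota})$. By \eqref{EqQBound}, the last factor is bounded in $L^{q/(p-1)}$. Hence $(\Delta_{\iota})$ is uniformly integrable, and \eqref{EqAveraged} implies $\bar{\Mean}[\cC(v^{R})-\cC(\hat{\rho})]\geq0$.

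Let now $v$ be any simple control. After an arbitrarily short delay and a change on a null set, it is adapted to the non-augmented filtration. Its values are then Borel functions of the continuous maps that generate the $\bar{\cF}_{t}$. In a Polish space, every Borel set can be approximated in measure by sets with negligible boundary. Thus $v$ is a limit in probability of uniformly bounded simple controls of the kind just treated. Lemma~\ref{LemmaStability}(ii) and the $L^{r}$-bound following \eqref{EqIntegrable} allow us to pass to the limit. This proves property~(iv), and with it (a).

\textbf{Fourth step}. Suppose that $\bar{\Mean}\|\hat{\mu}\|^{p}<\infty$. For $M,R\geq1$, split $m(T)$ into $m(T)\wedge R$ and $(m(T)-R)^{+}$. Jensen's inequality and \eqref{CondM} give
\[
	\Mean\bigl(Z(t)\wedge M\bigr)^{p}\leq C\Mean\bigl(m(T)\wedge R\bigr)^{p}+CM^{p-q}R^{q-q_{0}}.
\]
By \eqref{EqGrowthAll},
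\[
	\Mean\int_{0}^{T}\bigl(|u^{N}_{\iota}|\wedge M\bigr)^{p}\leq C\Mean\int_{0}^{T}\Bigl(\bigl(|X^{N}_{\iota}|\wedge M\bigr)^{p}+(Z\wedge M)^{p}\Bigr)+C\bar{\epsilon}_{N}.
\]
Let $N\to\infty$, then $R\to\infty$, then $M\to\infty$. Since $\bar{\Mean}|\hat{X}(t)|^{p}=\bar{\Mean}|\hat{\mu}(t)|^{p}$, we obtain $\bar{\Mean}\En_{p}(\hat{\rho})\leq C\bar{\Mean}(1+\|\hat{\mu}\|)^{p}<\infty$, which is (b).

\textbf{Fifth step}. In the situation of (c), $\hat{W}$ is a $(\cG_{t})$-Wiener process under $\Pi$-almost every $\Theta$. The stochastic integral in the equation for $\hat{X}$ is a $\bar{\Pi}$-almost sure limit of Riemann sums along a subsequence of partitions. Hence that equation also holds under $\Pi$-almost every $\Theta$. This is (i) of Definition~\ref{DefSolution}.

Apply Lemma~\ref{LemmaApprox}(iii) with the filtration generated by $\xi$ and $W$. It shows that all environments $(\xi,W,\fm)$ in which $\xi$ has law $\fm(0)$ have the same value $V$. In particular, $\int\Psi(\hat{X},\fm,\hat{\rho})d\Theta\geq V$ for $\Pi$-almost every $\Theta$. By (b) and Lemma~\ref{LemmaFiniteCosts}, the $\Pi$-average of these costs equals $V$. Equality therefore holds for $\Pi$-almost every $\Theta$, which is (ii) of Definition~\ref{DefSolution}.
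\end{proof}

%-------

\section{Sharpness of the moment conditions} \label{SectExamples}

All counterexamples come from one game. Let $p\geq2$ be arbitrary, and take $T=3$, $d=d_{2}=2$, $d_{1}=1$, $d_{0}=0$, $\Gamma=\R^{2}$. Choose continuous functions $a,\tilde{a}\geq0$ on $\R$, vanishing outside $[0,1]$, with $\int a^{p/(p-1)}=\int\tilde{a}^{2}=1$. Write $(x,y)$ for the state and $(\alpha,\beta)$ for the control, and let $\bar{y}$ be the mean of the second coordinate under the measure argument. Every player starts at $(1,0)$, and
\begin{gather*}
	dx=a(t)\alpha\,dt+\tilde{a}(t-1)\,x\,dW,\qquad dy=a(t-2)\beta\,dt,\\
	f\doteq|\alpha|^{p}+|\beta|^{p},\qquad F\doteq|\bar{y}|^{p-1}|x|+p\,2^{p+1}\bigl(|x|+|y|+|\bar{y}|\bigr)^{p-1}|y-\bar{y}|.
\end{gather*}
As a function of $(x,y,\bar{y})$, $F$ is locally Lipschitz and positively homogeneous of degree $p$. So (A1)\,--\,(A6) hold.

A player moves $x$ during $[0,1]$ and $y$ during $[2,3]$. By H{\"o}lder's inequality, a displacement $c$ of either coordinate costs at least $|c|^{p}$. Equality holds for the control $c\,a^{1/(p-1)}$, shifted to the appropriate interval. During $[1,2]$, the first coordinate of player $i$ is multiplied by $\exp(g_{i}-1/2)$, where the $g_{i}\doteq\int_{1}^{2}\tilde{a}(t-1)dW^{N}_{i}(t)$ are independent standard normal variables.

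Let $N\geq2$, and let $R\geq0$ be a bounded symmetric function of $(g_{1},\ldots,g_{N})$. Denote by $\bu[R]$ the strategy vector in which everybody steers $x$ to $0$ and $y$ to $R$ at minimal cost. Each player then pays $1+\Mean R^{p}$. For a number $r\geq0$, let $\Theta_{r}$ be the product of Wiener measure and the Dirac mass at the path and control that correspond to $R=r$. If $R_{N}\to R_{\infty}$ in distribution, then the occupation measures of $\bu[R_{N}]$ converge in distribution to $\Theta_{R_{\infty}}$.

Let $\fm$ be the flow of $\Theta_{0}$. Against $\fm$, the measure $\Theta_{0}$ costs $1$, whereas the zero control costs nothing. Hence \emph{$\Theta_{0}$ is not a solution of the mean field game}. By Lemma~\ref{LemmaFiniteCosts}, the Dirac mass at $\Theta_{0}$ is not a weak solution either.

\begin{prop} \label{PropSharp}
In this game, there are sequences of each of the following kinds, with all players using the same strategy.
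\begin{enumerate}[(i)]
	\item Nash equilibria with $Q^{N}\to\Theta_{0}$ in probability and, for every $k\in\mathbb{N}$,
\[
	\Mean\Bigl[\dd_{\cM}(\mu^{N},\fm)^{p-1}\log^{k}\bigl(3+\dd_{\cM}(\mu^{N},\fm)\bigr)\Bigr]\longrightarrow0.
\]

	\item Local Nash equilibria with $Q^{N}\to\Theta_{0}$ in probability, for which all costs equal $2$ and $\Mean[\|\mu^{N}\|^{p}+\En_{p}(u^{N}_{1})]$ is bounded.

	\item Local Nash equilibria with uniformly bounded states and controls, for which $\Pi_{N}$ converges to a law that is not a weak solution.
\end{enumerate}
\end{prop}

\begin{proof}
Let player $i$ deviate from $\bu[R]$ and reach the terminal state $(x,y)$. Then $\bar{y}=R+(y-R)/N$. With $\Sigma\doteq|x|+|y|+|\bar{y}|$, we have $R\leq2\Sigma$ and $|y-\bar{y}|\geq|y-R|/2$. Therefore
\begin{equation} \label{EqPenalty}
	F\geq|\bar{y}|^{p-1}|x|+2p\,(2\Sigma)^{p-1}|y-R|\geq2p\,R^{p-1}|y-R|.
\end{equation}

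(i) By the mean value theorem, each of $R^{p}-|y|^{p}$ and $(R^{p-1}-|\bar{y}|^{p-1})|x|$ is at most $p(2\Sigma)^{p-1}|y-R|$. The first inequality in \eqref{EqPenalty} thus gives $|y|^{p}+F\geq R^{p}+R^{p-1}|x|$. Let $c$ be the first coordinate of player $i$ at time $1$; it is independent of $(g_{1},\ldots,g_{N})$. Since $|c-1|^{p}\geq1-p|c|$, the deviation costs at least
\[
	1+\Mean R^{p}+\Mean|c|\cdot\Bigl(\Mean\bigl[R^{p-1}\exp(g_{i}-1/2)\bigr]-p\Bigr).
\]
Consequently,
\begin{equation} \label{EqNashCriterion}
	\bu[R]\text{ is a Nash equilibrium if }\Mean\bigl[R^{p-1}\exp(g_{1}-1/2)\bigr]\geq p.
\end{equation}
Let $E_{N}\doteq\{\min_{j\leq N}g_{j}\geq N\}$ and $R_{N}\doteq r_{N}\one_{E_{N}}$, where $r_{N}$ is determined by
\[
	\Mean R_{N}^{p-1}=r_{N}^{p-1}\Prb(E_{N})=p\exp(1/2-N).
\]
Then \eqref{EqNashCriterion} applies. We have $\dd_{\cM}(\mu^{N},\fm)=R_{N}$, and the Gaussian tail gives $\log(3+r_{N})=O(N^{3})$. This proves (i).

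(ii) Let $U_{N}$ be the fractional part of $\sum_{j\leq N}\Phi(g_{j})$, where $\Phi$ is the standard normal distribution function. It is uniformly distributed on $[0,1]$ and independent of each single $W^{N}_{i}$. For $r\geq2p$, set $R\doteq r\one_{\{U_{N}\leq r^{-p}\}}$. Then $\Mean R^{p}=1$, so $\bu[R]$ costs $2$. Under a narrow deviation, $y$ is independent of $R$. By \eqref{EqPenalty} and $|y|\leq1+|y|^{p}$, the deviation costs at least
\[
	\Mean|y|^{p}+2p\bigl(1-r^{-1}\Mean|y|\bigr)\geq2p-1>2.
\]
Hence $\bu[R]$ is a local Nash equilibrium. The choice $r=2pN$ proves (ii).

(iii) Keep $r=2p$ fixed in the construction of (ii). The limit is the law of $\Theta_{R}$. Under it, the representative player pays $2$, and her noise is independent of $R$. By choosing $\alpha=0$ and leaving $\beta$ unchanged, she pays $\Mean R^{p}+\Mean R^{p-1}=1+1/r<2$. By Lemma~\ref{LemmaFiniteCosts}, the limit is not a weak solution.
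\end{proof}

\begin{rem}
The example explains why the two thresholds differ by one. In (i), a deviating player can still follow the others when the rare event occurs, so the event acts only through the marginal cost $R^{p-1}$. In (ii), a deviating player loses sight of the event and incurs its full cost, of order $R^{p}$. There, $U_{N}$ acts like the correlation device of a coarse correlated equilibrium; compare \citet{ccf23}.
\end{rem}

\begin{rem} \label{RemInfinite}
By \eqref{EqNashCriterion}, $R_{N}\doteq p\min\{U_{N}^{-1/p},N\}$ yields Nash equilibria. They satisfy \eqref{CondM} for every $q_{0}\in(p-1,p)$, and their costs tend to infinity. Theorem~\ref{ThMain} applies, and the limit is a weak solution with infinite costs. We do not know whether Proposition~\ref{PropConverse} extends to all such solutions.
\end{rem}

%-------

\appendix

\section*{Appendix}

\section{Proof of Lemma~\ref{LemmaIto}} \label{AppIto}

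The hypotheses remain valid if a positive constant is added to $\ell$, so we may assume that $\ell>0$. Set $H\doteq(|U|_{p}^{p}+\ell^{p})^{1/p}$; then $|U|_{p}+\ell\leq2H$. Since $p\geq2$, It{\^o}'s formula applies to $|U_{j}|^{p}$. By H{\"o}lder's inequality for the sums over $j$ and the concavity of the $p$-th root,
\[
	dH\leq\Bigl(|\alpha|_{p}+\frac{p-1}{2}\,\frac{|\beta|_{p}^{2}}{H}\Bigr)dt+d\ell+H\,dM,
\]
where $dM\doteq H^{-p}\sum_{j}|U_{j}|^{p-2}U_{j}\cdot\beta_{j}dW_{j}$. The inequality means that the difference is the differential of a continuous non-decreasing process. Whatever the correlations between the $W_{j}$,
\[
	\frac{d\langle M\rangle}{dt}\leq H^{-2p}\Bigl(\sum_{j}|U_{j}|^{p-1}|\beta_{j}|\Bigr)^{2}\leq H^{-2}|\beta|_{p}^{2}\leq4\kappa^{2}.
\]
With $\kappa'\doteq2\kappa+2(p-1)\kappa^{2}$, we thus have
\begin{equation} \label{EqScalar}
	dH\leq(\kappa'H+g)dt+d\ell+H\,dM.
\end{equation}

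(a) Let $\Xi\doteq\ell(T)+\int_{t_{0}}^{T}g\,dt$. On an interval $[s,s+h]\subset[t_{0},T]$ with $h\leq1$, \eqref{EqScalar} and the Burkholder--Davis--Gundy inequality give
\[
	\Bigl\|\sup_{[s,s+h]}H\Bigr\|_{r,t_{0}}\leq\|H(s)\|_{r,t_{0}}+\|\Xi\|_{r,t_{0}}+C\sqrt{h}\,\Bigl\|\sup_{[s,s+h]}H\Bigr\|_{r,t_{0}}.
\]
After stopping $H$ at a high level, the last term is finite, and it can be absorbed if $h$ is small. Iterate over the intervals, and remove the stopping by monotone convergence.

(b) Let $G\doteq\exp(\kappa't+M-\langle M\rangle/2)$. If $\ell$ is constant, then \eqref{EqScalar} and the product rule give $d(H/G)\leq(g/G)dt$. The claimed inequality follows with $\cE(s)\doteq\sup_{t\in[s,T]}G(t)/G(s)$. Since $d\langle M\rangle\leq4\kappa^{2}dt$, Doob's inequality gives $\|\cE(s)\|_{r,s}\leq C$ for every $r$.

(c) Apply (b) with an arbitrary constant $\ell>0$. By Fubini's theorem,
\[
	\int|U|_{p}\,d\pi\leq\ell\,\cE(0)\,\pi([0,T])+\int_{0}^{T}g(s)\,\cE(s)\,\pi([s,T])\,ds.
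\]
Take expectations, and use H{\"o}lder's inequality conditionally on $\cF_{s}$ with exponents $r/(r-1)$ and $r$. The constants do not depend on $\ell$, so we can let $\ell\to0$. \qed

\section{Proof of Lemma~\ref{LemmaStability}} \label{AppStability}

Write $X_{n}\doteq X^{\rho_{n}}$.

(i) Stop when $|\xi_{n}|+\sup_{[0,t]}|\mu_{n}|+\int_{\Gamma\times[0,t]}|\gamma|^{p}d\rho_{n}$ reaches a high level. Lemma~\ref{LemmaIto}(a) then shows that $\|X_{n}\|$ is bounded in probability. By (A3) and H{\"o}lder's inequality, the drift integrals are bounded in probability in the H{\"o}lder norm of order $1-1/p$. The integrands of the stochastic integrals are bounded in probability in supremum norm, so those integrals are tight, by stopping and Kolmogorov's criterion.

(ii) By (i), every subsequence has a further subsequence along which $(\xi_{n},W_{n},\mu_{n},\rho_{n},\eta_{n},X_{n})$ converges in distribution. Denote the limit by $(\xi,W,\mu,\rho,\eta,X)$. Independence of the increments of $W_{n}$ from the past is preserved in the limit. So $W$ is a Wiener process for the filtration generated by $(\xi,W,\mu,\rho,X)$.

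The drift integral is a continuous function of $(X_{n},\mu_{n},\rho_{n})$. The integrands $\sigma(\cdot,X_{n},\mu_{n})$ converge jointly with the other variables, as random continuous functions. In particular, they are equicontinuous in probability. The stochastic integrals are therefore approximated in probability by their Riemann sums, uniformly in $n$, and these sums are continuous functions of $(X_{n},\mu_{n},W_{n})$. It follows that $X$ solves \eqref{EqLimitDynamics}, so $X=X^{\rho}$ by pathwise uniqueness. The limit law thus does not depend on the subsequence. Convergence of the costs follows from the continuity of $\Psi$. \qed

%-------

\end{document}
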